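# A short proof of the Kaluza–Klein decomposition and asymptotic completeness for the Randall–Sundrum brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachelot proved that every finite energy gravitational wave in the RS2 model is the sum of a massless graviton, which stays near the brane, and a Kaluza–Klein tower, which leaves it and is asymptotically free. We give a short proof of this theorem for all finite energy data. One Wronskian identity yields both the completeness of the modes and their phase shifts. The wave operators are then written down as multiplications by functions of modulus one, so they are unitary by construction. All the limits as $t\to\pm\infty$ follow from one application of the Riemann–Lebesgue lemma and dominated convergence.

## 1. The theorem

Gravitational fluctuations in the Randall–Sundrum model [RS] satisfy

$$
\big(\partial_t^2-\Delta_x-\partial_z^2+V(z)-3\delta(z)\big)\Phi=0,\qquad V(z)=\frac{15}{4(1+|z|)^2},
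\tag{1}
$$

for $(t,x,z)\in\mathbb R\times\mathbb R^3\times\mathbb R$. Put

$$
w(z)=\frac{3\operatorname{sgn}z}{2(1+|z|)},\qquad A=\partial_z+w,\qquad f_*(z)=(1+|z|)^{-3/2}.
$$

Unmarked norms are $L^2$ norms, and $\dot H^1$ is the completion of $C_c^\infty$ for the norm $\|\nabla u\|$. As in [B1], the energy space is

$$
\mathfrak W=\{u\in L^2(\mathbb R_z;\dot H^1(\mathbb R^3)) : Au\in L^2(\mathbb R^4)\},\qquad
\|u\|_{\mathfrak W}^2=\|\nabla_xu\|^2+\|Au\|^2 .
$$

By Sobolev's inequality $\mathfrak W\subset H^1_{\rm loc}$, so $\delta(z)u$ is defined for $u\in\mathfrak W$.

A *wave* is a distributional solution of (1) with $\Phi\in C(\mathbb R;\mathfrak W)$ and $\partial_t\Phi\in C(\mathbb R;L^2)$. Its data are $(\Phi_0,\Phi_1)=(\Phi(0),\partial_t\Phi(0))$. Its energy is

$$
E(\Phi)=\|D\Phi(t)\|^2,\qquad D\Phi=(\partial_t\Phi,\nabla_x\Phi,A\Phi).
$$

It is a *Kaluza–Klein (KK) wave* if $\int\Phi_0f_*\,dz=\int\Phi_1f_*\,dz=0$.

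A *free wave* is a solution of $\partial_t^2\Psi=\Delta_{x,z}\Psi$ with $\Psi\in C(\mathbb R;\dot H^1(\mathbb R^4))$ and $\partial_t\Psi\in C(\mathbb R;L^2)$. Its energy is $\|\nabla_{t,x,z}\Psi(t)\|^2$.

**Theorem** (Bachelot [B1, Theorems 2.2, 3.1 and 5.1]). *There are functions $f_m^\pm(z)$, continuous in $(m,z)\in[0,\infty)\times\mathbb R$ and zero at $m=0$, such that the following hold.*

**(a) Cauchy problem.** *Each pair in $\mathfrak W\times L^2(\mathbb R^4)$ is the data of exactly one wave. Its energy is conserved.*

**(b) Decomposition.** *Every wave can be written as*

$$
\Phi=\phi_*(t,x)f_*(z)+\sum_\pm\lim_{M\to\infty}\int_0^M\phi_m^\pm(t,x)f_m^\pm(z)\,dm,
$$

*with convergence in energy norm, uniformly in $t\in\mathbb R$. The graviton $\phi_*$ solves $\partial_t^2\phi_*=\Delta_x\phi_*$, with $\phi_*\in C(\mathbb R;\dot H^1)$ and $\partial_t\phi_*\in C(\mathbb R;L^2)$. For almost every $m>0$, the field $\phi_m^\pm$ belongs to $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$ and solves $(\partial_t^2-\Delta_x+m^2)\phi_m^\pm=0$. For every $t$,*

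$$
E(\Phi)=\|\nabla_{t,x}\phi_*(t)\|^2+\sum_\pm\int_0^\infty\Big(\|\nabla_{t,x}\phi_m^\pm(t)\|^2+m^2\|\phi_m^\pm(t)\|^2\Big)\,dm .
$$

**(c) Decay near the brane.** *For every KK wave and every $R>0$, we have $\|1_{|z|\le R}\,D\Phi(t)\|\to0$ as $|t|\to\infty$.*

**(d) Scattering.** *For every KK wave there are free waves $\Psi^{\rm out}$ and $\Psi^{\rm in}$ such that*

$$
\|D\Phi(t)-\nabla_{t,x,z}\Psi^{\rm out/in}(t)\|\to0\qquad\text{as }t\to+\infty\ /\ {-\infty}.
$$

*Each is determined uniquely by the $\partial_t$ component of this limit. If $\Phi$ is odd in $z$, then also $\|\partial_z\Phi(t)-\partial_z\Psi^{\rm out/in}(t)\|\to0$. The wave operators $\Phi\mapsto\Psi^{\rm out/in}$ are isometries from the KK waves onto the free waves.*

Bachelot's modes are, up to sign, $\sqrt2$ times ours. This accounts for a factor 2 in his energy identity. In contrast with (c), the graviton keeps the fixed fraction $\int_{-R}^Rf_*^2$ of its energy in $|z|\le R$, because $Af_*=0$.

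### Previous work

The modes were found in [RS]. The only complete proof of the theorem that I know is in [B1]; the sequel [B2] treats related geometries.

For (b), [B1] uses a subordinacy criterion and a general expansion theorem from [P], and logarithmic expansions of Neumann functions. A density and uniqueness argument then identifies the fields $\phi_m^\pm$.

For (c) and (d), it proves trace class estimates for two pairs of operators. It then applies the trace class completeness theorem, the invariance principle, Kato's two-space theory [K] and the chain rule. It also uses equipartition theorems and a dispersive estimate.

The transforms in $z$ are the classical Weber–Orr transforms (see [T]). Gorshkov [G] proves their $L^2$ theory, including the zero mode, by Laplace inversion for a heat equation, Bessel identities and a residue calculation.

### What is new

The contribution is a proof that needs none of the tools just listed, and no result of [B1]. Its structure differs in three ways.

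1. We diagonalize the equation before solving it. Parts (a) and (b) are then read off one formula, for all finite energy data.
2. We define the wave operators explicitly. Isometry and completeness require no separate argument, and the scattering matrix comes with them.
3. One elementary lemma gives the local decay and every limit in (d).

The individual ideas are classical. The factorization $A^*A$ is that of supersymmetric quantum mechanics, used for branes in [DFGK] and present as a quadratic form in [B1]. Lemma 1 follows the resolvent method of Titchmarsh [T]. Reading large-time behaviour from eigenfunctions is the stationary method, as in Green and Lanford [GL] and Wilcox [W]. The weighted $L^\infty$ and Strichartz estimates of [B1], and its study of truncated resolvents and resonances, are separate results and are not treated here.

### Standard facts used

Besides basic Fourier analysis and the spectral theorem, we use three facts.

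**(F1) Von Neumann's theorem.** If $A$ is closed and densely defined, then $h=A^*A$ is self-adjoint and nonnegative, $\operatorname{Dom}\sqrt h=\operatorname{Dom}A$, and $\|\sqrt h\,v\|=\|Av\|$.

**(F2) Stone's formula.** Let $h$ be self-adjoint. Suppose $\operatorname{Im}\langle(h-s-i\varepsilon)^{-1}g,g\rangle\to\rho(s)$ as $\varepsilon\downarrow0$, locally uniformly on an open interval. Then the spectral measure of $g$ on that interval is $\pi^{-1}\rho(s)\,ds$.

**(F3) Hankel functions** [DLMF, §§10.6, 10.7, 10.17]. For $\nu=1,2$, the functions

$$
Q_\nu(s)=\sqrt{\pi s/2}\;e^{(2\nu+1)\pi i/4}H^{(1)}_\nu(s)
$$

are holomorphic in $\operatorname{Re}s>0$ and satisfy

$$
Q_2'+\tfrac{3}{2s}Q_2=iQ_1,\qquad Q_1'-\tfrac3{2s}Q_1=iQ_2 .
$$

Moreover $Q_\nu(s)=e^{is}(1+O(1/|s|))$ as $|s|\to\infty$, and $|Q_\nu(s)|\to\infty$ as $s\to0$.

## 2. The modes

Since $w$ is bounded, $A$ is closed on $L^2(\mathbb R)$ with domain $H^1(\mathbb R)$. Its adjoint is $A^*=-\partial_z+w$ on the same domain. As $w^2-w'=V-3\delta$, equation (1) reads

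$$
\partial_t^2\Phi-\Delta_x\Phi+A^*A\Phi=0. \tag{2}
$$

By (F1), $h=A^*A$ is self-adjoint on $\{v\in H^1:Av\in H^1\}$. Its kernel is $\ker A=\mathbb Cf_*$, and $\|f_*\|=1$.

The operator $A$ reverses parity, so $h$ preserves it. A function of definite parity lies in $\operatorname{Dom}h$ exactly when it is $H^2$ on $z>0$ and satisfies

$$
Av(0^+)=0\quad\text{(even, sign $+$)},\qquad v(0^+)=0\quad\text{(odd, sign $-$)}. \tag{3}
$$

We now solve $-v''+Vv=m^2v$ on $z\ge0$.

Let $p_+$ and $p_-$ be the solutions with $(p,Ap)(0^+)=(1,0)$ and $(0,1)$ respectively. They satisfy (3), are continuous in $(m,z)\in\mathbb C\times[0,\infty)$, and are real for real $m$.

For $\operatorname{Re}m>0$, let $q=e^{-im}Q_2(m(1+z))$. By (F3), $Aq=im\,e^{-im}Q_1(m(1+z))$ and $A^*Aq=m^2q$. Also, locally uniformly in $m$,

$$
q=e^{imz}\Big(1+O\big(\tfrac1{1+z}\big)\Big),\qquad
Aq=im\,e^{imz}\Big(1+O\big(\tfrac1{1+z}\big)\Big). \tag{4}
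$$

The Wronskian $[u,v]=u'v-uv'=(Au)v-u\,Av$ of two solutions is constant. Evaluation at $z=0$ gives

$$
W_+:=[p_+,q]=-im\,e^{-im}Q_1(m),\qquad W_-:=[p_-,q]=e^{-im}Q_2(m).
$$

Let $m>0$. Then $[q,\bar q]=2im$ by (4). So $q$ is not a multiple of a real solution, and $W_\pm\ne0$. The key identity is

$$
\operatorname{Im}\frac{q}{W_\pm}=\frac{m\,p_\pm}{|W_\pm|^2}. \tag{5}
$$

Indeed, both sides are solutions whose Wronskian with $p_\pm$ is $0$ and whose Wronskian with $q$ is $m/\overline{W_\pm}$.

Define

$$
f_m^\pm=\frac{m\,p_\pm}{\sqrt\pi\,|W_\pm|}\qquad(z\ge0),
$$

and extend it to $\mathbb R$ with parity $\pm$. By (F3), $m/|W_\pm|\to0$ as $m\to0$. Hence $f_m^\pm(z)$ extends continuously by zero to $m=0$. By (5), for $z\ge0$,

$$
\sqrt\pi f_m^+=\operatorname{Re}(\theta_+q),\qquad \sqrt\pi f_m^-=\operatorname{Im}(\theta_-q), \tag{6}
$$

where

$$
\theta_+=e^{im}\frac{|Q_1(m)|}{Q_1(m)},\qquad \theta_-=e^{im}\frac{|Q_2(m)|}{Q_2(m)}
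$$

are smooth functions of $m>0$ of modulus one.

Index the modes $f_\lambda$ by $\lambda\in\Lambda=\{*\}\sqcup\big((0,\infty)\times\{+,-\}\big)$. Give $\Lambda$ the measure $d\lambda$ that is a unit mass at $*$ and $dm$ on each half-line. Set $m=0$ at $*$.

**Lemma 1.** *The map $Fg(\lambda)=\int_{\mathbb R}gf_\lambda\,dz$, defined for $g\in C_c(\mathbb R)$, extends to a unitary map $L^2(\mathbb R)\to L^2(\Lambda)$. It turns $\sqrt h$ into multiplication by $m$. If $k\in L^2(\Lambda)$ vanishes for large $m$, then $F^{-1}k=\int k(\lambda)f_\lambda\,d\lambda$.*

*Proof.* Let $g\in C_c(\mathbb R)$ have parity $\pm$. Take $m$ with $\operatorname{Im}m>0$, close enough to the positive axis that $W_\pm\neq0$. Put

$$
G(z,z')=\frac{p_\pm(\min(z,z'))\;q(\max(z,z'))}{W_\pm},\qquad v(z)=\int_0^\infty G(z,z')g(z')\,dz' .
$$

By variation of constants, $-v''+Vv-m^2v=g$ on $z>0$. Also $v$ satisfies (3), and by (4) both $v$ and $Av$ decay exponentially. So the extension of $v$ with parity $\pm$ is $(h-m^2)^{-1}g$.

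The kernel $G$ is symmetric, and is continuous up to real $m>0$. There (5) gives

$$
\operatorname{Im}G(z,z')=\frac\pi m\,f_m^\pm(z)f_m^\pm(z').
$$

Therefore, locally uniformly in $m>0$,

$$
\lim_{\varepsilon\downarrow0}\operatorname{Im}\langle(h-m^2-i\varepsilon)^{-1}g,g\rangle=\frac{2\pi}m\Big|\int_0^\infty gf_m^\pm\,dz\Big|^2=\frac{\pi}{2m}\,|Fg(m,\pm)|^2 .
$$

Apply (F2) with $s=m^2$. The spectral measure of $g$ for $\sqrt h$ is $|Fg(m,\pm)|^2dm$ on $(0,\infty)$. Its mass at $0$ is $|Fg(*)|^2$, since $\ker h=\mathbb Cf_*$. Adding even and odd parts gives

$$
\langle\chi(\sqrt h)g,g\rangle=\int_\Lambda\chi(m)\,|Fg|^2\,d\lambda
$$

for every $g\in C_c(\mathbb R)$ and every bounded Borel function $\chi$. Thus $F$ extends to an isometry, and $F^*\chi F=\chi(\sqrt h)$.

It remains to show that $F$ is onto. We have $\|F^*\chi Fg\|=\|\chi(\sqrt h)g\|=\|\chi Fg\|$, so $\chi Fg$ lies in the range of $F$. Let $k$ be orthogonal to that range. Since $\chi$ is arbitrary, $\bar k\,Fg=0$ almost everywhere for every $g\in C_c(\mathbb R)$ of definite parity. For each $\lambda$, some such $g$ has $Fg(\lambda)\ne0$, and $Fg$ is continuous. So $k=0$ almost everywhere near each $\lambda$, that is, $k=0$.

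The formula for $F^{-1}=F^*$ follows from Fubini's theorem. ∎

## 3. Proof of (a) and (b)

Let $u\in L^2(\mathbb R^4)$ or $u\in\mathfrak W$. Its Fourier transform $\hat u(\xi,z)$ in $x$ lies in $L^2(\mathbb R_z)$ for almost every $\xi$. Put

$$
\tilde u(\xi,\cdot)=F\hat u(\xi,\cdot),\qquad \omega=\sqrt{|\xi|^2+m^2},\qquad \mathcal H=L^2(\mathbb R^3\times\Lambda).
$$

By Lemma 1, (F1) and Plancherel's theorem, the maps

$$
u\mapsto\tilde u:\ L^2(\mathbb R^4)\to\mathcal H,\qquad u\mapsto\omega\tilde u:\ \mathfrak W\to\mathcal H
$$

are unitary.

For $\Phi$ with the regularity of a wave, equation (2) means that

$$
\langle\partial_t\Phi(t)-\partial_t\Phi(0),\psi\rangle=-\int_0^t\langle\Phi(s),\psi\rangle_{\mathfrak W}\,ds
$$

for all $\psi\in C_c^\infty(\mathbb R^4)$. By density, this is equivalent to the same identity for all $\psi\in H^1=\mathfrak W\cap L^2$. In the new variables it says that $\partial_t^2\tilde\Phi+\omega^2\tilde\Phi=0$ in $L^2$ of each set $\{1/n\le\omega\le n\}$. This is a linear differential equation with a bounded coefficient. Hence the waves are exactly the functions given by

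$$
\tilde\Phi(t)=\omega^{-1}\big(a\,e^{-it\omega}+b\,e^{it\omega}\big),\qquad a,b\in\mathcal H. \tag{7}
$$

The *amplitudes* $(a,b)$ and the energy are

$$
a=\tfrac12(\omega\tilde\Phi_0+i\tilde\Phi_1),\qquad b=\tfrac12(\omega\tilde\Phi_0-i\tilde\Phi_1),\qquad E(\Phi)=2\|a\|^2+2\|b\|^2 . \tag{8}
$$

This proves (a).

For $\lambda=*$ and almost every other $\lambda$, both $a(\cdot,\lambda)$ and $b(\cdot,\lambda)$ lie in $L^2(\mathbb R^3)$. For these $\lambda$, let $\phi_\lambda(t)$ be the inverse Fourier transform in $\xi$ of the right side of (7). This is the usual formula for a finite energy Klein–Gordon field of mass $m$. So $\phi_\lambda$ has the regularity stated in (b), and its energy is $2\|a(\cdot,\lambda)\|^2+2\|b(\cdot,\lambda)\|^2$. Integrating in $\lambda$ gives the energy identity.

For each $(t,z)$, the integral $\int_0^M\phi_m^\pm f_m^\pm\,dm$ converges absolutely in $\dot H^1(\mathbb R^3)$. By Lemma 1, it is the wave whose amplitudes are $a$ and $b$ cut off to $(0,M]\times\{\pm\}$. These amplitudes converge in $\mathcal H$ as $M\to\infty$. By (8), the waves converge in energy norm, uniformly in $t$. This proves (b). ∎

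## 4. Proof of (c) and (d)

The KK waves are those whose amplitudes vanish at $\lambda=*$. Free waves are also described by (7) and (8), if we delete the point $*$ and use the modes

$$
c_m^+=\pi^{-1/2}\cos mz,\qquad c_m^-=\pi^{-1/2}\sin mz .
$$

For these modes Lemma 1 is Plancherel's theorem. So KK waves and free waves have the same space of amplitudes, with the same energy.

Write $\theta(m,\pm)=\theta_\pm(m)$. Given a KK wave with amplitudes $(a,b)$, define free waves by the amplitudes

$$
\Psi^{\rm out}:\ (\theta a,\bar\theta b),\qquad\qquad \Psi^{\rm in}:\ (\bar\theta a,\theta b). \tag{9}
$$

Since $|\theta|=1$, both maps are isometries onto the free waves. What remains is to prove the limits and uniqueness.

The next lemma says that incoming waves and decaying errors disappear from $z>0$ as $t\to+\infty$.

**Lemma 2.** *Let $k(m,z)$ be measurable on $(0,\infty)^2$. Suppose that*

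$$
k(m,z)=\kappa(m)e^{-imz}+O\big(\tfrac1{1+z}\big)
$$

*locally uniformly in $m$, with $\kappa$ smooth. Let $\alpha\in C_c^\infty(\mathbb R^3\times(0,\infty))$. Then*

$$
I(t,\xi,z)=\int_0^\infty e^{-it\omega}\alpha(\xi,m)\,k(m,z)\,dm
$$

*tends to $0$ in $L^2(\mathbb R^3\times(0,\infty))$ as $t\to+\infty$.*

*Proof.* For fixed $(\xi,z)$, use $\omega$ as the integration variable. The Riemann–Lebesgue lemma gives $I\to0$. Since $I$ vanishes for $\xi$ outside a compact set, dominated convergence applies once we show that $|I|\le C/(1+z)$ for $t\ge1$.

This bound is clear for the remainder term in $k$. In the other term, the phase $S=t\omega+mz$ satisfies

$$
\partial_mS=tm/\omega+z\ge c\,(t+z),\qquad|\partial_m^2S|\le Ct
$$

on the support of $\alpha$, with $c>0$. One integration by parts bounds that term by

$$
\int\Big|\partial_m\Big(\frac{\alpha\kappa}{\partial_mS}\Big)\Big|\,dm\le\frac{C}{t+z}.\qquad∎
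$$

**The limits.** Time reversal exchanges $a$ with $b$, and "in" with "out". So it is enough to treat $t\to+\infty$. We must show that

$$
\|D\Phi(t)-\nabla_{t,x,z}\Psi^{\rm out}(t)\|,\qquad \|1_{|z|\le R}\,D\Phi(t)\|,\qquad \|w\Phi(t)\|\ \ (\Phi\text{ odd}) \tag{10}
$$

tend to zero. The third limit gives the statement on odd waves, because $\partial_z=A-w$.

Each quantity in (10) is a seminorm in $(a,b)$, bounded by $2E(\Phi)^{1/2}$ for all $t$. For the third, note that an odd $v\in H^1(\mathbb R)$ vanishes at $0$, so integration by parts gives

$$
\|Av\|^2=\|v'\|^2+\int V|v|^2\,dz\ge\|wv\|^2,
$$

and apply this to $v=\hat\Phi(t,\xi,\cdot)$.

By linearity and density, we may therefore assume that one amplitude is zero and that the other is smooth, with compact support in $\mathbb R^3\times(0,\infty)\times\{\pm\}$ for one sign. The modes are real, so complex conjugation sends $(a,b)$ to $(\bar b(-\xi,\lambda),\bar a(-\xi,\lambda))$ and commutes with (9). Hence we may take $b=0$. Dropping the sign from the notation, we have

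$$
\hat\Phi=\int_0^\infty e^{-it\omega}\,\frac a\omega\,f_m\,dm,\qquad
\hat\Psi^{\rm out}=\int_0^\infty e^{-it\omega}\,\frac a\omega\,\theta c_m\,dm .
$$

By parity it suffices to consider $z>0$. There, the Fourier transform of each component in (10) is an integral of the form $I$, with one of the kernels

$$
f_m-\theta c_m,\qquad Af_m-\theta\,\partial_zc_m,\qquad 1_{z\le R}\,f_m,\qquad 1_{z\le R}\,Af_m,\qquad wf_m .
$$

By (4) and (6), the last three kernels are $O(1/(1+z))$.

In the first two, use (6), and replace $q$ by $e^{imz}$ and $Aq$ by $\partial_ze^{imz}$. By (4) the error is $O(1/(1+z))$. The outgoing exponential then cancels:

$$
\operatorname{Re}(\theta e^{imz})-\theta\cos mz=\frac{\bar\theta-\theta}{2}\,e^{-imz},\qquad
\operatorname{Im}(\theta e^{imz})-\theta\sin mz=\frac{\theta-\bar\theta}{2i}\,e^{-imz}.
$$

These identities handle the first kernel, and their $z$-derivatives handle the second. So Lemma 2 applies to all five kernels, and the three quantities in (10) tend to zero.

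**Uniqueness.** A free wave $\Psi$ with amplitudes $(a,b)$ satisfies

$$
\|\partial_t\Psi(t)\|^2=\|a\|^2+\|b\|^2-2\operatorname{Re}\int a\bar b\,e^{-2it\omega}\,d\xi\,d\lambda .
$$

The integral tends to $0$ as $|t|\to\infty$, by the Riemann–Lebesgue lemma in the variable $\omega$. So if $\|\partial_t\Psi(t)\|\to0$ at either end, then $\Psi=0$. Apply this to the difference of two candidates. This completes the proof of the theorem. ∎

**Corollary (scattering matrix).** *The scattering operator $\Psi^{\rm in}\mapsto\Psi^{\rm out}$ acts on amplitudes by $(a,b)\mapsto(\theta^2a,\bar\theta^2b)$, where*

$$
\theta_+^2=i\,e^{2im}\frac{H_1^{(2)}(m)}{H_1^{(1)}(m)},\qquad
\theta_-^2=-i\,e^{2im}\frac{H_2^{(2)}(m)}{H_2^{(1)}(m)}.
$$

*Proof.* Use (9), the definition of $\theta_\pm$, and $H^{(2)}_\nu(m)=\overline{H^{(1)}_\nu(m)}$ for $m>0$. ∎

Theorem 6.1 in the arXiv version of [B1] has these factors with the opposite overall sign and with positive and negative frequencies exchanged. As a check on the sign, (F3) gives $\theta_\pm^2\to1$ as $m\to\infty$: the brane is transparent at high transverse frequency.
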